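\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AI}{A_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The gluing theorem for localized mirror functors]{A short proof of the gluing theorem for localized mirror functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

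\begin{abstract}
We give a short proof of the theorem of Cho, Hong and Lau that the localized mirror functors of two isomorphic families of Lagrangians glue. An isomorphism between the families is a weak bounding cochain on their shifted direct sum, with potential $W+t^2$ modulo $t^3$. The mirror functor of this one object is a $2\times2$ matrix, and the gluing theorem is read off from its square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The localized mirror formalism of Cho, Hong and Lau \cite{CHL17,CHLtorus,CHLnc} starts from a reference Lagrangian $\bL$ in a symplectic manifold $X$. The weak bounding cochains $b$ of $\bL$ form a space $U$ with a potential $W$. Floer theory with $(\bL,b)$ then gives an $\AI$-functor $\cF^{\bL}$ from the Fukaya category $\Fuk(X)$ to the category $\MF(W)$ of matrix factorizations.

One Lagrangian usually sees only a chart of the mirror. The main theorem of \cite{CHL} says that the potentials and the functors of two charts glue wherever the two reference objects are isomorphic. In this paper we show that the gluing of functors is a special case of the construction of $\cF^{\bL}$ itself.

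The original proof \cite[Sections 12 and 13]{CHL} writes down natural transformations and homotopies. It verifies each required identity by a separate use of the $\AI$-relations and a separate sign computation. One can also argue that the Yoneda embedding \cite{Fuk,Sei} is an $\AI$-functor in the reference object, and so preserves isomorphisms. This needs the embedding on morphisms, with its higher terms, for curved objects over a ring of functions, and the same computations reappear in its construction. For one monotone Lagrangian that construction is \cite[Theorem A]{Smith}. Lau, Nan and Tan \cite{LNT} extend the gluing to noncommutative charts with arbitrary overlaps, using twisted complexes over quiver stacks.

The proof below is simpler in two respects. First, it uses the Yoneda construction on objects only. The $\AI$-relation with inputs from $\Fuk(X)$ is applied once, to show that $\cF^{\bL}$ exists, which is needed even to state the theorem. Second, the transformations and homotopies need not be guessed and checked one by one. They arise together, with their signs, as the entries of one matrix.

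Here is the argument in outline. Let $K_i=(\bL_i,b_i)$, for $i=0,1$, be two families with potentials $W_i:U_i\to\Lambda$. An isomorphism over an overlap $U_0\cap U_1$ consists of closed morphisms $\alpha:K_0\to K_1$ and $\beta:K_1\to K_0$ with
\[
m_2(\alpha,\beta)=\one_{K_0}+m_1(\gamma_0),\qquad m_2(\beta,\alpha)=\one_{K_1}+m_1(\gamma_1).
\]
The precise setting is Definition \ref{def:iso}.

\begin{thm}[{\cite[Theorem 1.1]{CHL}}; Theorem \ref{thm:main} below]
Let $K_0$ and $K_1$ be isomorphic over $U_0\cap U_1$.
\begin{enumerate}
\item $W_0$ and $W_1$ restrict to the same function $W_{01}$ on $U_0\cap U_1$.
\item The restrictions of $\cF^{\bL_0}$ and $\cF^{\bL_1}$ to $U_0\cap U_1$ are quasi-isomorphic, through explicit natural transformations and homotopies.
\item The two functors lift to an $\AI$-functor
\[
\cF:\Fuk(X)\to\MF(W_0)\times^h_{\MF(W_{01})}\MF(W_1).
\]
\end{enumerate}
\end{thm}

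On the object $K=K_0\oplus K_1[1]$ the morphisms $\alpha$ and $\beta$ become odd, so they can be used to deform $K$. Take a variable $t$ with $t^3=0$ and put
\[
B=t(\alpha+\beta)-t^2(\gamma_0+\gamma_1).
\]
The equations of an isomorphism say exactly that $B$ is a weak bounding cochain with potential $W_{01}+t^2$. Hence $(K,B)$ has a localized mirror functor. Its constant term consists of the two local functors, its $t$-term of the natural transformations, and its $t^2$-term of the homotopies.

The idea of expressing a homotopy equivalence as a curved Maurer--Cartan element is not new. Hogancamp \cite{Hog}, building on Markl \cite{Markl}, describes strong homotopy equivalences in a dg-category by curved twisted complexes. Lemma \ref{lem:MC} is a truncated $\AI$ version of that observation, and the truncation lets us use the given isomorphism without first making it strong. The potential $W+t^2$ is familiar from Kn\"orrer \cite{Kn}, and unions of Lagrangians serve as references in \cite{CHLnc}. The passage from (2) to (3) is the usual relation between natural isomorphisms and path objects \cite{Tab,Orn}. Our contribution is to obtain the gluing by applying the localized mirror functor to $(K,B)$. None of these results is assumed below. We do not revisit the application to punctured surfaces in \cite{CHL}.

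\subsection*{Notation}
$\Lambda$ is the Novikov field. All gradings are by $\Z/2$, and $|x|'=|x|-1$. Statement numbers in \cite{CHL} refer to the arXiv version.

\section{Localized mirror functors}\label{sec:lmf}

In this section we write the definition of a functor to $\MF(W)$ as one equation and recall its basic solution.

\subsection{Reference objects}
For a string $\bx=(x_1,\dots,x_k)$ of composable morphisms, put $|\bx|'=\sum_j|x_j|'$ and $m(\bx)=m_k(x_1,\dots,x_k)$. There is an empty string $\varnothing_L$ at each object $L$. As in \cite{CHL}, the operations are odd for the shifted degree and satisfy
\begin{equation}\label{eq:Ainf}
\sum_{\bx=\bx_1\bx_2\bx_3}(-1)^{|\bx_1|'}\,m\big(\bx_1,m(\bx_2),\bx_3\big)=0 .
\end{equation}
Units are strict. This means that
\begin{equation}\label{eq:unit}
m_2(\one,x)=x=(-1)^{|x|}m_2(x,\one)
\end{equation}
and that every other operation with a unit as an input vanishes. The objects of $\Fuk(X)$ have $m_0=0$. (For the summand with $m_0=\lambda\one$, subtract $\lambda\one$ from the $m_0$ of every object. This preserves \eqref{eq:Ainf} and replaces $W$ by $W-\lambda$.)

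We regard a reference Lagrangian with its family of weak bounding cochains, or of holonomies, as one object $K=(\bL,b)$ with $m_0=W\one_K$. Together with the objects of $\Fuk(X)$ it lies in an $\AI$-category over a ring $R$ of $\Lambda$-valued functions of $b$. The morphisms are families of Floer cochains, and the operations are the $b$-deformed ones \cite{FOOO,AJ}. We denote these deformed operations by $m$, so $b$ no longer appears in formulas. As in \cite{CHL}, this category is the input to the theory. The rest of this section holds over any commutative $\Lambda$-algebra $R$.

\subsection{The functor equation}
Let $E$ and $E'$ each assign a graded $R$-module to every object of $\Fuk(X)$. A \emph{cochain} $P$ from $E'$ to $E$ assigns to each string $\ba$ from $L_0$ to $L_k$ in $\Fuk(X)$ an $R$-linear map
\[
P(\ba):E'(L_k)\to E(L_0)
\]
of degree $|P|+|\ba|'$, depending multilinearly on $\ba$. Let
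\[
\widehat m(\ba)=\sum_{\ba=\ba_1\ba_2\ba_3}(-1)^{|\ba_1|'}\big(\ba_1,m(\ba_2),\ba_3\big)
\]
be the bar differential, and define
\begin{equation}\label{eq:conv}
(PQ)(\ba)=\sum_{\ba=\ba_1\ba_2}(-1)^{|Q||\ba_1|'}P(\ba_1)\circ Q(\ba_2),
\qquad
\partial P=-(-1)^{|P|}P\circ\widehat m .
\end{equation}
This is the usual convolution algebra. The product is associative, and $\partial$ is an odd derivation because $\widehat m$ is a coderivation. Cochains supported on empty strings are killed by $\partial$. One of them is the unit $1$, given by the identity maps.

A functor $\cF$ to $\MF(W)$ consists of matrix factorizations $(E(L),\delta_L)$ and of maps $\cF(\ba)$ for nonempty strings $\ba$. We collect these into one odd cochain $D$ by setting
\[
D(\varnothing_L)=-\delta_L,\qquad D(\ba)=\cF(\ba)\quad\text{for nonempty }\ba .
\]
A pre-natural transformation from $\cF$ to $\cF'$ is a cochain from $E'$ to $E$; the direction is reversed by the convention of Appendix \ref{app}. The differential and the composition of such transformations are written $M_1$ and $M_2$.

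\begin{lemma}\label{lem:dict}
The data $D$ define an $\AI$-functor to $\MF(W)$ if and only if $\partial D+D^2=W$. Moreover,
\[
M_1(N)=-\big(\partial N+DN-(-1)^{|N|}ND'\big),\qquad M_2(N,N')=(-1)^{|N|}NN'.
\]
\end{lemma}

This only restates the definitions, as we check in Appendix \ref{app}.

\subsection{The functor of a reference object}
Write $e^B=\sum_{j\ge0}B^{\otimes j}$. We only need those $B$ which are zero or divisible by a nilpotent scalar, so all sums are finite.

\begin{prop}[\cite{CHL17}]\label{prop:lmf}
Let $B\in\Hom(K,K)$ be odd, with $m(e^B)=W\one_K$. On $E(L)=\Hom(L,K)$, the cochain
\[
D(\ba)y=m(\ba,y,e^B)
\]
satisfies $\partial D+D^2=W$.
\end{prop}

\begin{proof}
Apply \eqref{eq:Ainf} to $(\ba,y,e^B)$, and sort the terms by the position of the inner operation. Those where it lies to the left of $y$ add up to $(\partial D)(\ba)y$. Those where it contains $y$ add up to $D^2(\ba)y$. The remaining terms add up to
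\[
(-1)^{|\ba|'+|y|'}\,m(\ba,y,e^B,W\one_K,e^B).
\]
By strict unitality, this is $-Wy$ if $\ba$ is empty and $0$ otherwise.
\end{proof}

For $K=(\bL,b)$ and $B=0$, this is the localized mirror functor $\cF^{\bL}$ of \cite[Definition 2.2]{CHL}.

\section{Algebraic formulation of the gluing}\label{sec:statement}

\subsection{Isomorphisms and homotopy fiber products}
Let $K_i=(\bL_i,b_i)$, for $i=0,1$, be reference objects with potentials $W_i:U_i\to\Lambda$. Suppose that subsets $V_i\subset U_i$ are identified by a bijection $\phi:V_0\to V_1$. We denote the common set by $V=U_0\cap U_1$ and restriction to it by $r_i$.

Over $V$ we work in the category containing $\Fuk(X)$, $K_0$ and $K_1$, with coefficients in a ring $R$ of functions on $V$. The families of cochains may be polynomial, analytic or arbitrary, according to the ring over which one wants the matrix factorizations. In the last case $R$ consists of all functions, and the next definition is a pointwise condition.

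\begin{defn}[{\cite[Definition 4.6]{CHL}}]\label{def:iso}
An \emph{isomorphism over $V$} consists of even morphisms $\alpha\in\Hom(K_0,K_1)$ and $\beta\in\Hom(K_1,K_0)$, and odd morphisms $\gamma_i\in\Hom(K_i,K_i)$, such that
\begin{equation}\label{eq:iso}
\begin{aligned}
m_1(\alpha)&=0,&\qquad m_2(\alpha,\beta)&=\one_{K_0}+m_1(\gamma_0),\\
m_1(\beta)&=0,&\qquad m_2(\beta,\alpha)&=\one_{K_1}+m_1(\gamma_1).
\end{aligned}
\end{equation}
The pair $\alpha=\beta=0$ does not count as an isomorphism at any point of $V$.
\end{defn}

The last sentence is tacit in \cite{CHL}; see Remark \ref{rem:zero}.

\begin{defn}[{\cite{Tab}, with the signs of \cite[Definition 4.5]{CHL}}]\label{def:hfp}
Suppose that $W_0$ and $W_1$ restrict to the same function $W_{01}$ on $V$. An object of $\MF(W_0)\times^h_{\MF(W_{01})}\MF(W_1)$ is a triple $(Y_1,Y_0,\varphi)$, where $Y_i\in\MF(W_i)$ and $\varphi:r_1Y_1\to r_0Y_0$ is a closed even map which is invertible up to homotopy.

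A morphism of degree $n$ to $(Y_1',Y_0',\varphi')$ is a triple $(\mu,\nu,h)$. Here $\mu:Y_1\to Y_1'$ and $\nu:Y_0\to Y_0'$ have degree $n$, and $h:r_1Y_1\to r_0Y_0'$ has degree $n-1$. Suppressing the restrictions,
\begin{align}
d(\mu,\nu,h)&=(d\mu,\ d\nu,\ -dh-\varphi'\mu+\nu\varphi),\label{eq:hfpd}\\
(\mu',\nu',h')(\mu,\nu,h)&=(\mu'\mu,\ \nu'\nu,\ h'\mu+(-1)^{n'}\nu'h).\label{eq:hfpc}
\end{align}
\end{defn}

The order of the entries reflects the reversal of arrows, as in \cite[Section 13]{CHL}. Since \eqref{eq:iso} is symmetric, exchanging the indices covers the opposite order.

\subsection{The gluing theorem}

\begin{thm}[{\cite[Theorem 4.7]{CHL}}]\label{thm:main}
Let $(\alpha,\beta,\gamma_0,\gamma_1)$ be an isomorphism over $V$.
\begin{enumerate}
\item $W_0(b_0)=W_1(\phi(b_0))$ for every $b_0\in V_0$. We call this function $W_{01}$.
\item The functors $r_0\circ\cF^{\bL_0}$ and $r_1\circ\cF^{\bL_1}$ are quasi-isomorphic. Explicitly, put
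\begin{align*}
N_{01}(\ba)y&=(-1)^{|\ba|'+|y|}m(\ba,y,\beta),&
H_0(\ba)y&=m(\ba,y,\alpha,\beta)-m(\ba,y,\gamma_0),\\
N_{10}(\ba)y&=(-1)^{|\ba|'+|y|}m(\ba,y,\alpha),&
H_1(\ba)y&=m(\ba,y,\beta,\alpha)-m(\ba,y,\gamma_1).
\end{align*}
Then $M_1(N_{01})=0$, $M_1(N_{10})=0$, and
\[
M_2(N_{01},N_{10})-\id=M_1(H_0),\qquad M_2(N_{10},N_{01})-\id=M_1(H_1).
\]
\item The formulas
\begin{align*}
\cF(L)&=\big(\cF^{\bL_1}(L),\ \cF^{\bL_0}(L),\ N_{01}(\varnothing_L)\big),\\
\cF(\ba)&=\big(\cF^{\bL_1}(\ba),\ \cF^{\bL_0}(\ba),\ N_{01}(\ba)\big)
\end{align*}
define an $\AI$-functor $\cF:\Fuk(X)\to\MF(W_0)\times^h_{\MF(W_{01})}\MF(W_1)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(1)}]
We argue as in \cite{CHL}. Since $m_1(\alpha)=0$, relation \eqref{eq:Ainf} for the single input $\alpha$ reads $(W_0-W_1)\alpha=0$. Likewise $(W_0-W_1)\beta=0$. At each point of $V$ one of $\alpha,\beta$ is nonzero, so $W_0=W_1$ there.
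\end{proof}

Parts (2) and (3) are proved in Section \ref{sec:proof}. The transformations and the functor are those of \cite{CHL}. So are the homotopies, except that the $\gamma_i$-terms are printed there with the opposite sign.

\begin{remark}\label{rem:zero}
Excluding the zero pair is automatic wherever $\one_{K_0}$ is not exact, and also when $\gamma_0=0$. The proof of (1) in \cite{CHL} relies on this exclusion, and (1) is false without it.

To see this, take the algebra spanned by $\one$ and an odd element $Z$, with $m_1(Z)=\one$ and no other operations besides \eqref{eq:unit}. The bounding cochain $xZ$ has potential $x$. Take two copies with no morphisms between them, and let $\phi(x)=2x$. Then $\alpha=\beta=0$ and $\gamma_i=-Z$ satisfy \eqref{eq:iso}, but the potentials differ.

Our proofs of (2) and (3) do not use the exclusion. They need only \eqref{eq:iso} and the equality $W_0=W_1$ on $V$, which those statements presuppose.
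\end{remark}

\section{Proof of the gluing theorem}\label{sec:proof}

Write $W=W_{01}$. Let $E_i(L)=\Hom(L,K_i)$, and let $D_i(\ba)y=m(\ba,y)$ be the cochain of $\cF^{\bL_i}$.

\subsection{An isomorphism is a bounding cochain}
We adjoin the shifted object $K_1[1]$ in the standard way. Give it shift $\sigma=1$, and give all other objects shift $\sigma=0$. The morphism spaces are the old ones, with degrees changed by the sum of the shifts of the source and the target. The operation on a string is the old one times $(-1)^{\sigma}$, where $\sigma$ is the shift of the object at which the string starts.

Relation \eqref{eq:Ainf} is preserved term by term. Indeed, if $\bx_1$ runs from an object of shift $\sigma$ to one of shift $\sigma'$, then the two operations contribute $(-1)^{\sigma+\sigma'}$, and $|\bx_1|'$ changes by $\sigma+\sigma'$. By \eqref{eq:unit}, the unit of $K_1[1]$ is $-\one_{K_1}$.

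Let $K=K_0\oplus K_1[1]$, with operations defined block by block, so that $\one_K=\one_{K_0}-\one_{K_1}$. Extend scalars to $R[t]/(t^3)$ with $t$ even, and consider the odd element
\[
B=t(\alpha+\beta)-t^2(\gamma_0+\gamma_1)\in\Hom(K,K).
\]

\begin{lemma}\label{lem:MC}
The equations \eqref{eq:iso} are equivalent to $m(e^B)=(W+t^2)\one_K$.
\end{lemma}

\begin{proof}
Since $t^3=0$, only $m_0$, $m_1$ and $m_2$ contribute. In terms of the unshifted operations,
\begin{align*}
m(e^B)=W\one_K&+t\big(m_1(\alpha)-m_1(\beta)\big)\\
&+t^2\big(m_2(\alpha,\beta)-m_1(\gamma_0)\big)-t^2\big(m_2(\beta,\alpha)-m_1(\gamma_1)\big).
\end{align*}
Now compare the four blocks.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(2)}
By Lemma \ref{lem:MC} and Proposition \ref{prop:lmf}, the cochain $D(\ba)y=m(\ba,y,e^B)$ on $E_0\oplus E_1[1]$ satisfies
\begin{equation}\label{eq:key}
\partial D+D^2=W+t^2 .
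\end{equation}
The string $(\ba,y)$ starts at an unshifted object, so the shift adds no sign to $D$. Thus
\[
D(\ba)y=
\begin{cases}
m(\ba,y)+t\,m(\ba,y,\alpha)+t^2H_0(\ba)y,& y\in E_0,\\
m(\ba,y)+t\,m(\ba,y,\beta)+t^2H_1(\ba)y,& y\in E_1[1].
\end{cases}
\]

To undo the shift, let $s$ be the odd cochain from $E_1$ to $E_1[1]$ which is supported on empty strings and sends $y$ to $(-1)^{|y|}y$. Here $|y|$ is always the unshifted degree. By \eqref{eq:conv}, the product $Ps^{-1}$ multiplies $P(\ba)y$ by $(-1)^{|\ba|'+|y|}$, and the product $sP$ multiplies it by $(-1)^{|P|+|\ba|'+|y|}$. Therefore
\[
D=\begin{pmatrix}
D_0+t^2H_0 & t\,N_{01}s^{-1}\\[2pt]
t\,sN_{10} & -s(D_1+t^2H_1)s^{-1}
\end{pmatrix}.
\]
We square this matrix, using $t^3=0$, $\partial s=\partial s^{-1}=0$ and $\partial D_i+D_i^2=W$. With the formula for $M_1$ in Lemma \ref{lem:dict}, the result is
\[
\partial D+D^2-W=
\begin{pmatrix}
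t^2\big(N_{01}N_{10}-M_1(H_0)\big) & -t\,M_1(N_{01})\,s^{-1}\\[2pt]
t\,s\,M_1(N_{10}) & t^2s\big(N_{10}N_{01}-M_1(H_1)\big)s^{-1}
\end{pmatrix}.
\]
By \eqref{eq:key}, this is $t^2$ times the identity matrix. Its four entries give the four identities in (2). \qed

\subsection{Proof of Theorem \ref{thm:main}\,(3)}
To an object $(Y_1,Y_0,\varphi)$ attach the odd triple $\delta=(\delta_{Y_1},\delta_{Y_0},-\varphi)$. The differential \eqref{eq:hfpd} is the graded commutator with $\delta$ for the product \eqref{eq:hfpc}. This is clear in the first two entries, and the third entry of the commutator is
\[
(-\varphi'\mu-\delta_{Y_0'}h)-(-1)^n\big(h\delta_{Y_1}-(-1)^n\nu\varphi\big)=-dh-\varphi'\mu+\nu\varphi .
\]
Hence the functor equation again has the form given in Lemma \ref{lem:dict}; see \eqref{eq:functor}. The cochain of $\cF$ is $\bD=(D_1,D_0,N_{01})$. Since $\bD(\ba)$ has degree $|\ba|'+1$, formulas \eqref{eq:conv} and \eqref{eq:hfpc} give
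\begin{equation}\label{eq:triple}
\partial\bD+\bD^2=\big(W_1,\ W_0,\ -\partial N_{01}+N_{01}D_1-D_0N_{01}\big).
\end{equation}
The last entry is $M_1(N_{01})$, which vanishes by (2). On nonempty strings, \eqref{eq:triple} is therefore the functor equation for $\cF$. On empty strings it says that $\varphi=N_{01}(\varnothing_L)$ is closed. Finally, evaluating (2) on $\varnothing_L$ shows that $N_{10}(\varnothing_L)$ is a homotopy inverse of $\varphi$. \qed

\subsection{Several charts}
Let $\Gamma$ be a finite directed graph with a reference object $K_i$ at each vertex and an isomorphism over an overlap along each edge. The homotopy fiber product $\prod^h_{i}\MF(W_i)$ has an entry $Y_i$ for each vertex and an entry $\varphi_e$ for each edge, and \eqref{eq:hfpd} and \eqref{eq:hfpc} are applied edge by edge.

\begin{cor}[{\cite[Corollary 4.10]{CHL}}]
The functors $\cF^{\bL_i}$ lift to an $\AI$-functor $\Fuk(X)\to\prod^h_{i}\MF(W_i)$.
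\end{cor}

\begin{proof}
Take $\bD=\big((D_i)_i,(N_e)_e\big)$, where $N_e$ is the transformation of the edge $e$. The functor equation splits into the entries of \eqref{eq:triple}, one for each vertex and one for each edge.
\end{proof}

\appendix

\section{Conventions for functors and transformations}\label{app}

We recall the definitions of \cite[Appendix A]{CHL} and prove Lemma \ref{lem:dict}. A dg-category is viewed as an $\AI$-category by reversing its arrows and setting
\[
m_1(f)=df,\qquad m_2(f,g)=(-1)^{|f|}f\circ g .
\]
In our targets $df=\delta f-(-1)^{|f|}f\delta$, and nothing else about them is used.

Regard $\cF$ as an odd cochain supported on nonempty strings, and $\delta$ as an odd cochain supported on empty strings. Then $D=\cF-\delta$. For a cochain $P$, write $m_1P$ for $\ba\mapsto m_1(P(\ba))$. The composition of pre-natural transformations is defined by
\[
M_2(P,Q)(\ba)=\sum_{\ba=\ba_1\ba_2}(-1)^{(|Q|-1)|\ba_1|'}\,m_2\big(P(\ba_1),Q(\ba_2)\big),
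\]
and we use the same notation for arbitrary cochains. The $\AI$-functor equation and the differential of a pre-natural transformation $N$ from $\cF$ to $\cF'$ are
\begin{gather*}
m_1\cF+M_2(\cF,\cF)=\cF\circ\widehat m,\\
M_1(N)=m_1N+M_2(\cF,N)+M_2(N,\cF')+(-1)^{|N|}N\circ\widehat m .
\end{gather*}
The identity transformation $\id$ is the cochain $1$.

\begin{proof}[Proof of Lemma \ref{lem:dict}]
Since $P(\ba)$ has degree $|P|+|\ba|'$, comparison with \eqref{eq:conv} gives
\[
M_2(P,Q)=(-1)^{|P|}PQ,\qquad m_1P=\delta P-(-1)^{|P|}P\delta' .
\]
So the functor equation reads $\delta\cF+\cF\delta-\cF^2=\partial\cF$, that is,
\begin{equation}\label{eq:functor}
\partial D+D^2=\delta^2 .
\end{equation}
The objects lie in $\MF(W)$ exactly when $\delta^2=W$. Finally,
\[
M_1(N)=\delta N-(-1)^{|N|}N\delta'-\cF N+(-1)^{|N|}N\cF'-\partial N,
\]
which is the stated formula.
\end{proof}

\begin{thebibliography}{CHL21}

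\bibitem[AJ]{AJ}
M.~Akaho and D.~Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. \textbf{86} (2010), 381--500.

\bibitem[CHL14]{CHLtorus}
C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, arXiv:1406.4597.

\bibitem[CHL17]{CHL17}
C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb{P}^1_{a,b,c}$}, J. Differential Geom. \textbf{106} (2017), 45--126.

\bibitem[CHL18]{CHL}
C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Gluing localized mirror functors}, arXiv:1810.02045.

\bibitem[CHL21]{CHLnc}
C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. \textbf{271} (2021), no.~1326.

\bibitem[Fu]{Fuk}
K.~Fukaya, \emph{Floer homology and mirror symmetry II}, Adv. Stud. Pure Math. \textbf{34} (2002), 31--127.

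\bibitem[FOOO]{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[Ho]{Hog}
M.~Hogancamp, \emph{Homological perturbation theory with curvature}, arXiv:1912.03843.

\bibitem[Kn]{Kn}
H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[LNT]{LNT}
S.-C.~Lau, J.~Nan and J.~Tan, \emph{Mirror symmetry for quiver algebroid stacks}, arXiv:2206.03028.

\bibitem[Ma]{Markl}
M.~Markl, \emph{Ideal perturbation lemma}, Comm. Algebra \textbf{29} (2001), 5209--5232.

\bibitem[Or]{Orn}
M.~Ornaghi, \emph{The (right) homotopy between two $A_\infty$-morphisms}, arXiv:2610.13803.

\bibitem[Se]{Sei}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sm]{Smith}
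J.~Smith, \emph{Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients}, arXiv:2308.03438.

\bibitem[Ta]{Tab}
G.~Tabuada, \emph{Homotopy theory of dg categories via localizing pairs and Drinfeld's dg quotient}, Homology Homotopy Appl. \textbf{12} (2010), 187--219.

\end{thebibliography}

\end{document}
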